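# STABLE HOLOMORPHIC SPHERES AS A HOMOTOPY FIBER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Under a quasifibration hypothesis, Cohen, Jones and Segal showed that the based holomorphic spheres in a symplectic manifold $X$ stabilize to $\Omega^2X$ exactly when the flow category of the symplectic action recovers the covered loop space $\tilde LX$. We give a more direct proof, by identifying the stabilized space with the homotopy fiber of the inclusion of the critical set in the classifying space. We take the hypothesis in the form in which their proof uses it, which asks for more than their printed definition. For the printed definition alone we obtain only a variant of the theorem, and we show by an example that the difference cannot be removed by a formal argument.

## INTRODUCTION

Fix a closed, simply connected, integral symplectic manifold $(X,\omega)$, a compatible almost complex structure $J$, and a point $x_0\in X$. The based $J$-holomorphic spheres form a subspace of $\Omega^2X$. Segal [12] found that for projective spaces this subspace approximates $\Omega^2X$ as the degree grows, and Gravesen [6] obtained a stable result for flag manifolds. See [13] for recent work on Fano varieties.

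Cohen, Jones and Segal [3] formulated the problem for general $X$ using chains of holomorphic spheres joined pole to pole. Choose a nonconstant chain $\gamma$ from $x_0$ to itself. Their stabilization $Hol_{x_0}(\mathbb P^1,X)^+$ is the mapping telescope of the space of chains starting at $x_0$, under the operation of prefixing $\gamma$. It has a comparison map and an endpoint map,

$$j:Hol_{x_0}(\mathbb P^1,X)^+\to\Omega^2X,\qquad E:Hol_{x_0}(\mathbb P^1,X)^+\to X.$$

Chains of spheres are also the piecewise gradient flow lines of the symplectic action $\alpha$ on an infinite cyclic cover $\tilde LX$ of the free loop space. They are the morphisms of the flow category $\mathcal C_\alpha$, in the sense of [2], and there is a natural map

$$\phi:B\mathcal C_\alpha\to\tilde LX.$$

Such a map need not be an equivalence even in finite dimensions, as Calle and Liu have shown [1]. Throughout, *equivalence* means weak homotopy equivalence, which is what quasifibration arguments give both here and in [3]. A *quasifibration* is a map whose fibers include into its homotopy fibers by equivalences.

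**Definition 1.** The *quasifibration property* consists of the following two conditions.

- **(Q1)** The map $E$ is a quasifibration. So is its pullback to the space of strings of $r$ composable flows, along the starting point map, for every $r$.
- **(Q2)** Appending any chain from $x_1$ to $x_2$ is an equivalence $E^{-1}(x_1)\to E^{-1}(x_2)$.

**Note.** Definition 2 of [3] states only the first sentence of (Q1), but the proof there uses all of Definition 1. The rest of (Q1) is needed to apply Lemma 6 of [3], and quasifibrations are not preserved by pullback in general. Condition (Q2) is Lemma 3 of [3], asserted without argument. It is also the condition that Proposition 8 of [3] checks in order to establish the property for homogeneous spaces.

We do not deduce Definition 1 from its first sentence. If the hypothesis of [3] is read as that sentence alone, the theorem below therefore falls short of the printed statement, as does the argument in [3]. Section 3 treats that reading.

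**Theorem 1** (Cohen, Jones and Segal [3, Theorem 2]). *Assume the quasifibration property of Definition 1. Then $j$ is an equivalence if and only if $\phi$ is an equivalence.*

The positivity assumption of [3] is not needed. The idea of the proof is that $\Omega^2X$ is the homotopy fiber of the inclusion of the critical set $K\subset\tilde LX$. We show that $Hol_{x_0}(\mathbb P^1,X)^+$ is the homotopy fiber of $K\subset B\mathcal C_\alpha$, in such a way that $j$ is induced by $\phi$. One exact sequence then gives the theorem.

The only earlier proof we know is that of [3]. It applies a realization theorem for simplicial quasifibrations to two Borel constructions, one for $\mathcal C_\alpha$ and one for the category of all paths. It then compares the two resulting loop spaces, and passes from the fibers of $E$ back to the total spaces. We keep the first Borel construction and prove its two properties directly. The second construction, the realization theorem and both comparisons are dispensed with. The only tools are elementary properties of homotopy fibers and the Dold–Thom patching rules.

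Section 1 writes $j$ and $\phi$ as explicit formulas. Section 2 proves Theorem 1. Section 3, which the proof does not use, examines the hypothesis.

## 1. Flow lines and their stabilization

We work with compactly generated spaces. Given a map $A\to Z$ to a based space, write $P(Z,A)$ for its homotopy fiber. A point of it is a point of $A$ together with a path in $Z$ from the basepoint to the image of that point.

Scale $\omega$ so that its group of periods is $\mathbb Z$. Put $Y=\tilde LX$. This is the space of smooth loops with a spanning disk, two disks being identified when they have the same area. It is path connected. The function $\alpha$ is the area, and its critical set $K=X\times\mathbb Z$ is the preimage of the constant loops. We base $Y$ at $y_0=(x_0,0)$.

By unique path lifting, a point of $P(Y,K)$ is a path of loops that starts at the constant loop $x_0$ and ends at some constant loop. Such a path is a based map of the sphere. Since smooth loops include into continuous loops by an equivalence,

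$$P(Y,K)\simeq\Omega^2X. \tag{1.1}$$

As in [3], a *flow* is a piecewise flow line parametrized by the value of $\alpha$. It is thus a path $c:[m,n]\to Y$ from $X\times\{m\}$ to $X\times\{n\}$, and flows are topologized as paths. The category $\mathcal C_\alpha$ has object space $K$ and the flows as morphisms. We write $c*c'$ for $c$ followed by $c'$. We use only that the flows include the identities and are closed under concatenation and deck translation.

For a finite nonempty set $S\subset\mathbb Z$, let $N_S$ be the space of composable strings of flows with one object at each level in $S$. We regard a string as a single path $c$ on $[\min S,\max S]$. Let $\Delta^S$ be the simplex with vertex set $S$. The classifying space is

$$B=B\mathcal C_\alpha=\Big(\coprod_S N_S\times\Delta^S\Big)\Big/\sim,$$

where $(c,t)\sim(c|_{[\min T,\max T]},t)$ whenever $t$ lies in a face $\Delta^T$. It contains $K$ as its space of vertices, and

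$$\phi(c,t)=c\Big(\sum_{n\in S}n\,t_n\Big). \tag{1.2}$$

This is the map of [3, Definition 3]. Indeed, the same formula makes sense on the classifying space of the category of all paths in $Y$. There it restricts to the identity on the object space $Y$, so it is the standard equivalence with $Y$.

Next let $q>0$ be the area of $\gamma$. Concatenating translates of $\gamma$ gives a path $\Gamma:(-\infty,0]\to Y$ through the points $y_k=(x_0,-kq)$. Let $H^k$ be the space of all flows starting at $y_k$. Deck translation identifies it with the space of chains starting at $x_0$. Prefixing one segment of $\Gamma$ gives the stabilization map $H^k\to H^{k+1}$. Hence

$$H=Hol_{x_0}(\mathbb P^1,X)^+=\Big(\coprod_{k\ge0}H^k\times[kq,(k+1)q]\Big)\Big/\sim$$

is the telescope of these maps. We call $H^k=H^k\times\{kq\}$ its $k$th *stage*.

From now on $E:H\to K$ records the level of the endpoint as well as its position in $X$. The level is locally constant, so this does not affect Definition 1. Appending flows commutes with prefixing them, so it is defined on $H$.

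Extend a flow $h\in H^k$, ending at level $n$, to the left by $\Gamma$. Under (1.1), the comparison map is

$$j(h,\tau)=\big(\Gamma|_{[-\tau,0]}\big)^{-1}\cdot h|_{[-\tau,n]}\ \in P(Y,K), \tag{1.3}$$

where the inverse denotes the reversed path. On the $k$th stage this includes chains among continuous spheres and subtracts $k$ copies of $\gamma$, as in [3, (1.6)]. (Prefixing $\gamma$ is homotopic to loop sum with $\gamma$, because $X$ is simply connected and $\gamma$ can be deformed to be constant on a meridian.)

**Remark.** Whether $j$ is an equivalence depends only on its homotopy class on each stage. Every homotopy class of spheres in $H$ comes from a stage. Basepoints cause no ambiguity, since in each component of a loop space $\pi_1$ acts trivially on all homotopy groups.

## 2. Proof of theorem 1

The map $\phi$ is the identity on $K$, so it induces $\phi_\#:P(B,K)\to P(Y,K)$. We will deduce Theorem 1 from the following.

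**Theorem 2.** *Assume* (Q1) *and* (Q2). *There is an equivalence $\kappa:H\to P(B,K)$ such that $\phi_\#\kappa$ is homotopic to $j$ on every stage.*

To construct $\kappa$, let

$$W=\Big(\coprod_S (H\times_KN_S)\times\Delta^S\Big)\Big/\sim.$$

In a triple $(h,c,t)$, the string $c$ starts at $E(h)$. For $t\in\Delta^T\subset\Delta^S$ we identify

$$(h,c,t)\sim\big(h*c|_{[\min S,\min T]},\ c|_{[\min T,\max T]},\ t\big).$$

Forgetting $h$ defines $p:W\to B$. Its restriction over $K$ is $E:H\to K$. We base $W$ at the identity flow of $y_0$ in $H^0$.

**Lemma 3.** *The space $W$ is contractible.*

*Proof.* It is the telescope of the spaces $W^k$ obtained by using $H^k$ in place of $H$. In $W^k$ we may adjoin $-kq$ to $S$ and write any point as

$$(h,c,t)=(1_{y_k},\,h*c,\,t).$$

Now move $t$ linearly to the vertex $-kq$. This respects the identifications and contracts $W^k$ to the point $1_{y_k}$. A telescope of contractible spaces is contractible. □

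We call the tracks of this contraction *rays*. By (1.2), the map $\phi p$ carries the ray from $1_{y_k}$ to a point $h\in H^k$ to the path $h$ itself.

**Lemma 4.** *The map $p$ is a quasifibration.*

*Proof.* We use the patching rules of Dold and Thom ([4]; see [7, Lemma 4K.3]). A map is a quasifibration in each of the following cases.

- (a) The base is the union of two open sets, and the map is a quasifibration over each of them and over their intersection.
- (b) The map is a quasifibration over each of an increasing sequence of subspaces, and every compact subset of the base lies in one of them.
- (c) The base deformation retracts to a subspace over which the map is a quasifibration. The deformation lifts to a deformation retraction onto the preimage of that subspace, whose final map is an equivalence on every fiber.

Let $B_r\subset B$ be the part where $|S|\le r+1$. By (b), it suffices to treat each $B_r$, and we do so by induction. Over $B_0=K$ the map is $E$.

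For $r>0$, put $U=B_r\setminus B_{r-1}$, and let $V$ be the complement in $B_r$ of the barycenters of the $r$-simplices. Over $U$ and over $U\cap V$, the map $p$ is a disjoint union of products of $H\times_KN_S\to N_S$ with identity maps. These are quasifibrations by (Q1).

Pushing $t$ radially away from the barycenter deforms $V$ to $B_{r-1}$, and the same formula lifts the deformation to $p^{-1}(V)$. If $t$ lands in the interior of $\Delta^T$, the resulting map on fibers appends $c|_{[\min S,\min T]}$. This is an equivalence by (Q2). So (c) applies over $V$, and then (a) applies over $B_r$. □

These two lemmas correspond to Theorem 4 of [3]. The induction in Lemma 4 is the classical one behind Quillen's Theorem B [10] and the results of Segal [11] and McDuff–Segal [8]. General versions, under fibrancy assumptions, appear in [5] and [9].

*Proof of theorem 2.* A contraction of $W$ assigns to each $h\in H$ a path from the basepoint to $h$. This gives a section $s$ of the fibration $P(W,H)\to H$. The fibers are contractible, so $s$ is an equivalence.

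In the square

$$\begin{array}{ccc} H&\hookrightarrow&W\\ {\scriptstyle E}\downarrow&&\downarrow{\scriptstyle p}\\ K&\hookrightarrow&B\end{array}$$

the vertical maps are quasifibrations with the same fibers over $K$. The square is therefore homotopy cartesian, so the map $p_\#:P(W,H)\to P(B,K)$ of horizontal homotopy fibers is an equivalence. Put $\kappa=p_\#s$.

Since $W$ is contractible, any continuous choice of paths to the points of $H^k$ gives a section homotopic to $s|_{H^k}$. Choose the path that runs along the telescope to $\Gamma|_{[-kq,0]}\in H^k$, then along a ray to $1_{y_k}$, and then along a ray to $h$. Under $\phi p$ these three pieces become a constant path, the reverse of $\Gamma|_{[-kq,0]}$, and $h$. Up to parametrization this is (1.3). □

*Proof of theorem 1.* By Theorem 2 and the remark ending section 1, $j$ is an equivalence exactly when $\phi_\#$ is. The maps $K\to B\to Y$ give a homotopy fiber sequence

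$$P(B,K)\xrightarrow{\ \phi_\#\ }P(Y,K)\longrightarrow P(Y,B).$$

The second map is onto on path components, because every point of $B$ can be joined to a vertex. By the exact homotopy sequence, $\phi_\#$ is an equivalence exactly when $P(Y,B)$ is weakly contractible. But $P(Y,B)$ is the homotopy fiber of $\phi$, and $Y$ is path connected. So this happens exactly when $\phi$ is an equivalence. □

## 3. The quasifibration hypothesis

We first record what follows when $E$ is merely a quasifibration. Let $\mathcal C_\alpha^\delta$ be the flow category with its object space replaced by the discrete set $K^\delta$. The space of flows between any two given objects keeps its topology.

**Proposition 5.** *Suppose only that $E$ is a quasifibration. Then $j$ is an equivalence if and only if* (Q2) *holds and $B\mathcal C_\alpha^\delta\to\tilde LX$ is an equivalence.*

*Proof.* Formula (1.3) is a map of quasifibrations over $K$. It is therefore an equivalence exactly when it is one on every fiber, that is, when

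$$j^\delta:\coprod_{a\in K}E^{-1}(a)\longrightarrow P(Y,K^\delta)$$

is an equivalence. In that case (Q2) holds. Indeed, $j(h*c,\tau)$ differs from $j(h,\tau)\cdot c$ only in parametrization, and appending a fixed path is an equivalence between path spaces.

Now assume (Q2) and apply section 2 to $\mathcal C_\alpha^\delta$. Its comparison map is $j^\delta$. The target of $j^\delta$ is equivalent to a disjoint union of copies of $\Omega Y$, so the remark ending section 1 still applies. Condition (Q1) is automatic, because the starting point of a string is now locally constant and the pullbacks are locally products. Thus $j^\delta$ is an equivalence exactly when $B\mathcal C^\delta_\alpha\to Y$ is. □

**Corollary 6.** *Suppose that $j$ is an equivalence. If $E$ is a quasifibration, then $\phi$ is split surjective on homotopy groups. If* (Q1) *holds, then $\phi$ is an equivalence.*

*Proof.* The equivalence $B\mathcal C^\delta_\alpha\to Y$ factors through $\phi$, which gives the first claim. For the second, Proposition 5 supplies (Q2), and Theorem 1 applies. □

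So one direction of Theorem 1 does not require (Q2) as an assumption. For the other direction we have the following example. Call a category with object space $K$ *admissible* if its morphisms are paths $[m,n]\to Y$ from level $m$ to level $n$, composed by concatenation and preserved by deck translation. All the constructions and proofs above apply to any admissible category.

**Proposition 7.** *For $X=S^2\times S^2$ there are an admissible category and a choice of $\gamma$ for which* (Q1) *holds and $\phi$ is an equivalence, but $j$ is not an equivalence.*

*Proof.* Give each factor area one. A path from level $m$ to level $n$ sweeps out a sphere of some bidegree $(a,b)$, with $a+b=n-m$. Take as morphisms the identities and, for $m<n$, all continuous paths with $b\ge0$.

Over a fixed level $n$, every stage $H^k$ with $-kq<n$ is a union of components of a path fibration. It is therefore a fibration, and so are all its pullbacks. The finitely many earlier stages can be removed from the telescope by a fiberwise deformation. A telescope of fibrations over a fixed base is a quasifibration, as one sees by taking the direct limit of relative homotopy groups. Hence (Q1) holds for every $\gamma$.

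First let $\gamma$ have bidegree $(0,1)$. Over the levels $n>-k$, formula (1.3) maps $H^k$ by an equivalence onto the components with $b\ge-k$. Letting $k$ grow shows that $j$ is an equivalence. By Corollary 6, so is $\phi$.

Now let $\gamma$ have bidegree $(1,0)$. The map $\phi$ does not depend on $\gamma$, so it is still an equivalence. But $j$ misses every component with $b<0$. □

The morphisms in this example are not holomorphic, so it does not disprove the literal statement in [3]. It does show that neither (Q2) nor the theorem follows from (Q1) and the formal properties of chains alone. A proof under the printed hypothesis would need further information about $J$-holomorphic spheres, and we leave that question open.
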